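\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Nonlinear transport of quasiparticles with fractional exclusion
statistics through an arbitrary conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which particle and heat currents can flow between
reservoirs of quasiparticles with exclusion statistics. The reservoirs
are joined, by leads with given numbers of channels, to an arbitrary
Landauer-B\"uttiker conductor with any number of inelastic probes. At
all temperatures and biases the answer consists of the conservation
laws and one inequality. Every conductor obeys it, and all currents
that obey it strictly occur in some finite conductor. The known
conductance quanta correspond to equality. We also prove the two bounds
on entropy flow conjectured by Blencowe and Vitelli. For every
statistical parameter $g>0$, the least upper bound on the power of a
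heat engine with single-channel leads is $\pi^2k_B^2(T_L-T_R)^2/12h$.
This is 2.6 times the limit for elastically scattered electrons and 1.7
times that for bosons. The best efficiency at each power is found in
closed form.
\end{abstract}

\maketitle

\section{Introduction}

In Haldane's exclusion statistics~\cite{Haldane} each added
quasiparticle removes $g$ one-particle states from those open to the
others. Bosons have $g=0$ and fermions $g=1$. An ideal gas of such
particles (exclusons) at temperature $T$ and chemical potential $\mu$
has the occupation numbers~\cite{Wu}
\begin{equation}
f_g(x)=\frac{1}{y(x)+g},\qquad y^g(1+y)^{1-g}=e^x,\qquad
x=\frac{\varepsilon-\mu}{T}.
\label{eq:wu}
\end{equation}
A state with mean occupation $n$ contributes the entropy
\begin{equation}
s(n)=[1+(1-g)n]\ln[1+(1-g)n]-n\ln n-(1-gn)\ln(1-gn).
\label{eq:s}
\end{equation}
We allow any $g\ge0$, with $\mu<0$ if $g=0$. We set $k_B=h=1$ and
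restore $h$ in some final formulae.

Krive and Mucciolo~\cite{KM} and Rego and Kirczenow~\cite{RK} applied
the Landauer approach to exclusons in linear response. For a perfect
degenerate channel the particle conductance is $1/g$, the
thermoelectric coefficient is zero, and the heat conductance is
$\pi^2T/3$ whatever the statistics. Anghel~\cite{Anghel} extended this
independence of statistics to all temperatures. Far from equilibrium,
Blencowe and Vitelli~\cite{BV} conjectured two generalizations of
Pendry's bound on entropy flow~\cite{Pendry} to a perfect excluson
wire. They tested them numerically, and we know of no earlier proof.

Optimal nonlinear performance is known for elastic two-terminal
conductors. For electrons Whitney~\cite{Whitney} found the best
efficiency at given power, and the maximum power
$0.0321\pi^2(T_L-T_R)^2$ per channel. Karmakar, Hasan, and
Das~\cite{KHD} recently treated exclusons. Their maximum grows as $g$
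decreases from 1 and reaches $(\ln2)^2(T_L-T_R)^2$ for bosons.

Less is known when the particles can relax inside the conductor, a
process usually modeled by probe terminals~\cite{probes}. Whitney
showed in particular limits that relaxation does not help, and left the
general case open~\cite{Whitney}. For electrons in linear response,
Brandner and Seifert~\cite{BS} found numerical evidence for a power
bound valid for any number of probes. In the same regime Potanina
{\it et al.}~\cite{Potanina} proved that the entropy production is at
least a quadratic form in the currents. Their extension to strong bias
involves the current noise as well.

The aim of this paper is to solve the nonlinear problem for all $g$,
with any number of reservoirs and probes. We show that the mean
currents obey one inequality, Eq.~(\ref{eq:exact}), and that apart from
the conservation laws there is no other restriction on them. An
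elementary form of the inequality, Eq.~(\ref{eq:main}), holds at all
temperatures and is exact for degenerate reservoirs. The coefficients
of Refs.~\cite{KM,RK} describe a case of equality. We then prove the
bounds of Ref.~\cite{BV} and find the optimal power and efficiency of a
heat engine. These exceed the elastic limits of
Refs.~\cite{Whitney,KHD} and are the same for all $g>0$. To our
knowledge the characterization of the currents is new even for
electrons.

\section{Conductance}
\label{sec:cond}

Let us begin with one channel and one direction of motion, counting
energies from the bottom of the band. A beam with occupation numbers
$0<n(\varepsilon)<1/g$, not necessarily thermal, carries the particle,
energy, and entropy fluxes~\cite{SI,KM}
\begin{equation}
N[n]=\int_0^\infty\! n\,d\varepsilon,\qquad
E[n]=\int_0^\infty\!\varepsilon n\,d\varepsilon,\qquad
S[n]=\int_0^\infty\! s(n)\,d\varepsilon .
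\end{equation}
All beams below decay exponentially at high energy. From
Eqs.~(\ref{eq:wu}) and (\ref{eq:s}) one finds
\begin{equation}
s'(f_g(x))=x,\qquad s''(n)=-\frac{1}{n(1-gn)[1+(1-g)n]}<0 .
\label{eq:sprime}
\end{equation}
Thus $s$ lies below its tangents. If $N,E,S$ are the fluxes of the
thermal beam with parameters $T,\mu$, every beam satisfies
\begin{equation}
T\,(S[n]-S)\le E[n]-E-\mu\,(N[n]-N).
\label{eq:tangent}
\end{equation}

The thermal fluxes are conveniently evaluated in the variable
$\phi=\ln(1+1/y)$, for which $x=-\ln(1-e^{-\phi})-g\phi$,
$d\phi=-f_g\,dx$, and $s(f_g)=\phi+xf_g$. Let $u\in(0,\infty)$ be the
value of $\phi$ at $\varepsilon=0$. Integrating $E$ by parts, we get
\begin{equation}
N=Tu,\quad E=\frac g2N^2+T^2b(u),\quad S=Tc(u),\quad
\mu=gN+T\ln(1-e^{-u}),
\label{eq:fluxes}
\end{equation}
where
\begin{equation}
b(u)=\int_0^u\frac{\phi\,d\phi}{e^\phi-1},\qquad
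c(u)=b(u)-\int_0^u\ln(1-e^{-\phi})\,d\phi .
\end{equation}
These two functions do not contain $g$, in agreement with
Ref.~\cite{Anghel}. They increase to $b(\infty)=1/(2r)$ and
$c(\infty)=1/r$, where
\begin{equation}
r=3/\pi^2 .
\end{equation}

Since $b'$ and $c'$ are positive and decreasing, the ratios
$S/N=c(u)/u$ and $(E-gN^2/2)/N^2=b(u)/u^2$ have negative derivatives.
Both run from $\infty$ to $0$. A thermal beam is therefore labeled,
uniquely and smoothly, either by a point of the quadrant $N,S>0$ or by
a point $\bm F=(N,E)$ of the convex region
\begin{equation}
\mathcal R=\{N>0,\ E>gN^2/2\}.
\end{equation}
We write $E=\mathcal E(N,S)$ and $S=\mathcal S(\bm F)$ for thermal
beams. Equation~(\ref{eq:sprime}) gives
$d\mathcal E=\mu\,dN+T\,dS$, and Eq.~(\ref{eq:tangent}) shows that
$\mathcal S$ is concave. Comparing an arbitrary beam with the thermal
beam of the same $N$ and $S$, we also obtain from
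Eq.~(\ref{eq:tangent})
\begin{equation}
E[n]\ge\mathcal E(N[n],S[n]).
\label{eq:minimal}
\end{equation}
In particular $(N[n],E[n])\in\mathcal R$.

The Hessian of $\mathcal E$ is the inverse of the positive definite
matrix
\begin{equation}
C=\frac{\partial(N,S)}{\partial(\mu,T)}
=\int_{-\mu/T}^\infty dx\,[-f_g'(x)]
\begin{pmatrix}1&x\\x&x^2\end{pmatrix}.
\label{eq:C}
\end{equation}
For $g>0$ the integrals over the whole real axis are the three
coefficients of Ref.~\cite{KM}. Using $xf_g'\,dx=ds(f_g)$ and
$s(0)=s(1/g)=0$, they are
\begin{equation}
\int(-f_g')\,dx=\frac1g,\quad \int x(-f_g')\,dx=0,\quad
\int x^2(-f_g')\,dx=\int s(f_g)\,dx=\frac1r .
\end{equation}
The integrand in Eq.~(\ref{eq:C}) is positive semidefinite. Hence
$C\le{\rm diag}(1/g,1/r)$ in the sense of quadratic forms, and
\begin{equation}
{\rm Hess}\,\mathcal E=C^{-1}\ge{\rm diag}(g,r)
\label{eq:hess}
\end{equation}
throughout the quadrant. This holds for $g=0$ too, because
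$\mathcal E-gN^2/2$ is the same function of $N$ and $S$ for all $g$.

Suppose now that a reservoir emits the thermal beam and absorbs the
beam $n$. It receives the particle current $I=N[n]-N$, the energy
current $W=E[n]-E$, and the heat current $Q=W-\mu I$. The net entropy
flux toward it in the channel is $J=S[n]-S$.
Equation~(\ref{eq:minimal}) and Taylor's formula with the bound
(\ref{eq:hess}) give $Q-TJ\ge(gI^2+rJ^2)/2$. For a lead with $M$
channels we add these inequalities and use the Cauchy-Schwarz
inequality. The total currents then satisfy
\begin{equation}
Q-TJ\ge\frac{gI^2+rJ^2}{2M}.
\label{eq:contact}
\end{equation}
The low-temperature linear coefficients thus bound the dissipation at a
contact for any incoming distribution. For electrons at $T=0$, the
first term on the right is the bound of Avron {\it et al.} for quantum
pumps~\cite{Avron}. The second is of Pendry's type~\cite{Pendry}.

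Let us turn to the conductor. It has finitely many terminals $a$, each
emitting a thermal beam into each of its $M_a$ channels. The beam that
leaves the conductor through channel $i$ is
\begin{equation}
n_i(\varepsilon)=\sum_j\mathcal T_{ij}(\varepsilon)f_j(\varepsilon),
\label{eq:LB}
\end{equation}
where $f_j$ is the thermal beam entering through channel $j$. The
$\mathcal T_{ij}$ are the squared moduli of the elements of a unitary
matrix, so all row and column sums equal 1. A magnetic field is
allowed. For $g\ne0,1$, Eq.~(\ref{eq:LB}) is the usual phenomenological
assumption~\cite{KM,KHD}, and we take it as the definition of the model.

The terminals are of two kinds. The reservoirs $\alpha$ have given
$T_\alpha$, $\mu_\alpha$, and $M_\alpha$. The probes $p$ are part of
the conductor, and their number and their channel numbers are
unrestricted. In a stationary state their temperatures and chemical
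potentials are such that $I_p=W_p=0$. The currents
$\bm j_\alpha=(I_\alpha,W_\alpha)$ then obey the conservation laws
\begin{equation}
\sum_\alpha\bm j_\alpha=0 .
\label{eq:conserve}
\end{equation}

By concavity, $s(n_i)\ge\sum_j\mathcal T_{ij}s(f_j)$. Summing over $i$
gives the familiar inequality $\sum_aJ_a\ge0$. For a probe,
Eq.~(\ref{eq:tangent}) gives $J_p\le0$. Therefore
\begin{equation}
\sum_\alpha J_\alpha\ge0 .
\label{eq:J}
\end{equation}
The beam absorbed by reservoir $\alpha$, averaged over its channels,
has the fluxes $\bm F_\alpha+\bm j_\alpha/M_\alpha$. We apply
Eq.~(\ref{eq:tangent}) to each of these channels, taking as reference
the thermal beam with the averaged fluxes. The right-hand sides add up
to zero, so
$J_\alpha\le M_\alpha[\mathcal S(\bm F_\alpha+\bm j_\alpha/M_\alpha)
-\mathcal S(\bm F_\alpha)]$. We conclude that {\em every stationary
state of every conductor satisfies}
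\begin{equation}
\bm F_\alpha+\frac{\bm j_\alpha}{M_\alpha}\in\mathcal R,\qquad
\Sigma\equiv\sum_\alpha M_\alpha\left[
\mathcal S\Big(\bm F_\alpha+\frac{\bm j_\alpha}{M_\alpha}\Big)
-\mathcal S(\bm F_\alpha)\right]\ge0 .
\label{eq:exact}
\end{equation}

To obtain an elementary form, we rewrite Eq.~(\ref{eq:contact}) as
\begin{equation}
(MT+rJ)^2\le M^2T^2+r(2MQ-gI^2).
\label{eq:square}
\end{equation}
Taking square roots and using Eq.~(\ref{eq:J}), we find
\begin{equation}
\sum_\alpha\sqrt{M_\alpha^2T_\alpha^2+\frac{3h}{\pi^2}
\left(2M_\alpha Q_\alpha-ghI_\alpha^2\right)}
\;\ge\;\sum_\alpha M_\alpha T_\alpha ,
\label{eq:main}
\end{equation}
where all radicands are nonnegative. No assumption has been made on the
temperatures or the chemical potentials. For $M_\alpha\to\infty$ at
fixed currents, Eq.~(\ref{eq:main}) reduces to the Clausius inequality
$\sum_\alpha Q_\alpha/T_\alpha\ge0$. For $g=1$, expanding
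Eq.~(\ref{eq:exact}) to second order about equilibrium gives the
quadratic bound of Ref.~\cite{Potanina}.

For $g>0$ the two conditions coincide in the degenerate limit. By this
we mean that all $\mu_\alpha\to\infty$ with their differences and all
$T_\alpha,I_\alpha,Q_\alpha$ fixed, which preserves
Eq.~(\ref{eq:conserve}). Let primes refer to the thermal beam with
fluxes $\bm F+\bm j/M$. Since $u\to\infty$ and $\mu-gN\to0$,
Eq.~(\ref{eq:fluxes}) gives
\begin{equation}
E'-\frac g2N'^2\;\to\;\frac{T^2}{2r}+\frac QM-\frac{gI^2}{2M^2}.
\end{equation}
Suppose this limit is positive. As $N'\to\infty$, we have
$b(u')/u'^2\to0$ and so $u'\to\infty$. It follows that
\begin{equation}
MT'\to\sqrt{M^2T^2+r(2MQ-gI^2)},\qquad rS'-T'\to0,\qquad
\mu'-\mu\to\frac{gI}{M}.
\label{eq:degenerate}
\end{equation}
Hence $r\Sigma$ tends to the difference between the two sides of
Eq.~(\ref{eq:main}).

As a first application, take two reservoirs $L,R$ with single-channel
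leads, and put $I=I_R=-I_L$. If $T_L=T_R$,
Eqs.~(\ref{eq:contact}), (\ref{eq:conserve}), and (\ref{eq:J}) give
$(\mu_L-\mu_R)I\ge gI^2$. For charge $e/m$ and $g=1/m$, the ratio of
electric current to voltage therefore obeys
\begin{equation}
0\le G\le\frac{e^2}{mh}
\end{equation}
for any conductor, at any bias and temperature. The upper limit is the
perfect-wire value of Ref.~\cite{KM}. A perfect wire merely exchanges
the two thermal beams, so it always has $\Sigma=0$.

\section{Attainable Currents}
\label{sec:attain}

Can the particular form of Eq.~(\ref{eq:LB}) impose further
restrictions? To see that it cannot, we first solve a problem in which
the number of channels is unlimited.

Consider finitely many terminals $p$ with given $T_p,\mu_p$, and put
\begin{equation}
\bm\lambda_p=\nabla\mathcal S(\bm F_p)=
\Big(-\frac{\mu_p}{T_p},\frac1{T_p}\Big),\qquad
\bm v(\varepsilon)=(1,\varepsilon).
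\end{equation}
A wire with transmission probability $\mathcal T(\varepsilon)$ between
$p$ and $q$ contributes the currents
\begin{equation}
\bm j_q=-\bm j_p=\int_0^\infty d\varepsilon\,\mathcal T(\varepsilon)\,
\bm v\,[f_g(\bm\lambda_p\cdot\bm v)-f_g(\bm\lambda_q\cdot\bm v)].
\label{eq:wire}
\end{equation}
We claim that any currents $\bm j_p^*$ with
\begin{equation}
\sum_p\bm j_p^*=0,\qquad \sum_p\bm\lambda_p\cdot\bm j_p^*>0
\label{eq:target}
\end{equation}
can be produced by finitely many wires, after adding two terminals
$A,B$ that receive no net current.

Say that two terminals {\em cross} if the components of
$\bm\lambda_q-\bm\lambda_p$ are nonzero and of opposite signs. Their
distributions then intersect at a positive energy $\varepsilon_0$,
where particle exchange is reversible~\cite{Humphrey}. We choose
$\bm\lambda_A$ with positive components, the first larger and the
second smaller than those of every $\bm\lambda_p$. We choose
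$\bm\lambda_B$ with a still larger first component and a still smaller
positive second component. By avoiding finitely many lines we arrange
that no $\bm\lambda_p$ is collinear with $\bm\lambda_A$ and
$\bm\lambda_B$. Now $A$ and $B$ cross each other and every $p$. Their
chemical potentials are negative, so they are admissible for bosons too.

Let $V$ be the space of currents into all terminals, including $A$ and
$B$, whose sum is zero. The currents produced by finite sets of wires
form a convex cone $\mathcal K\subset V$, because transmissions can be
scaled down and wires can be put in parallel. Suppose that $\bm j^*$,
completed by $\bm j_A^*=\bm j_B^*=0$, is not in $\mathcal K$. In finite
dimension a point can be weakly separated from any convex set that does
not contain it. So there is a linear functional
$\Phi(\bm j)=\sum_q\bm\xi_q\cdot\bm j_q$, not identically zero on $V$,
with $\Phi\ge0$ on $\mathcal K$ and $\Phi(\bm j^*)\le0$.

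Let us apply $\Phi$ to a wire that is open only in a narrow energy
window. Since $f_g$ is strictly decreasing, we obtain for every pair of
terminals and every $\varepsilon>0$
\begin{equation}
[(\bm\xi_q-\bm\xi_p)\cdot\bm v(\varepsilon)]\,
[(\bm\lambda_q-\bm\lambda_p)\cdot\bm v(\varepsilon)]\ge0 .
\end{equation}
For a crossing pair the second factor changes sign at $\varepsilon_0$,
so the first vanishes there. Both are affine in $\varepsilon$, and
therefore
\begin{equation}
\bm\xi_q-\bm\xi_p=t_{pq}(\bm\lambda_q-\bm\lambda_p),\qquad t_{pq}\ge0 .
\end{equation}
We now use the fact, familiar from rigidity theory~\cite{Whiteley},
that the directions of its sides fix a triangle up to translation and
scale. Going around the triangle $ApB$ gives
\begin{equation}
(t_{Ap}-t_{AB})(\bm\lambda_p-\bm\lambda_A)
+(t_{pB}-t_{AB})(\bm\lambda_B-\bm\lambda_p)=0 .
\end{equation}
The two vectors are linearly independent, so
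$t_{Ap}=t_{pB}=t_{AB}\equiv t$. Hence $\bm\xi_q-t\bm\lambda_q$ is the
same for all terminals, and
$\Phi(\bm j)=t\sum_q\bm\lambda_q\cdot\bm j_q$ on $V$. As $\Phi$ is not
zero, $t>0$. Then Eq.~(\ref{eq:target}) gives $\Phi(\bm j^*)>0$. This
contradiction proves the claim.

We return to reservoirs with fixed $M_\alpha$. Let the currents
$\bm j_\alpha$ satisfy Eqs.~(\ref{eq:conserve}) and (\ref{eq:exact})
with $\Sigma>0$. We shall change the state of each emitted beam in many
small steps, much as work is drawn from a finite body by a sequence of
Carnot cycles~\cite{Ondrechen}. For each $\alpha$ we introduce $\ell$
probes, emitting per channel the fluxes
\begin{equation}
\bm F_{\alpha k}=\bm F_\alpha+\frac k\ell\,
\frac{\bm j_\alpha}{M_\alpha},\qquad k=1,\dots,\ell .
\end{equation}
These points lie in $\mathcal R$ by convexity, so they define the
temperatures and chemical potentials of the probes. We run $M_\alpha$
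one-way channels from the reservoir to probe 1, from probe 1 to probe
2, and so on, and from probe $\ell$ back to the reservoir. The
scattering matrix of this ring is a cyclic permutation, as for contacts
along a quantum Hall edge.

The reservoir receives
$M_\alpha(\bm F_{\alpha\ell}-\bm F_\alpha)=\bm j_\alpha$, as required.
Each probe of its ring receives $-\bm j_\alpha/\ell$. To make the state
stationary we must supply $+\bm j_\alpha/\ell$ to each probe through
wires that join probes only. These currents sum to zero, and the second
sum in Eq.~(\ref{eq:target}) is
\begin{equation}
\Sigma_\ell=\sum_\alpha\frac1\ell\sum_{k=1}^\ell
\nabla\mathcal S(\bm F_{\alpha k})\cdot\bm j_\alpha .
\label{eq:riemann}
\end{equation}
This is a Riemann sum for $\Sigma$. Its terms decrease with $k$ because
$\mathcal S$ is concave, and so
\begin{equation}
\Sigma_\ell\ge\Sigma-\frac1\ell\sum_\alpha\left[
\nabla\mathcal S(\bm F_\alpha)-
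\nabla\mathcal S(\bm F_\alpha+\bm j_\alpha/M_\alpha)\right]
\cdot\bm j_\alpha .
\end{equation}
The right-hand side is positive for a sufficiently large finite $\ell$,
and the required wires then exist. The terminals $A$ and $B$ become two
more probes. No channel has been added to any reservoir.

We have thus proved the converse of the result of Sec.~\ref{sec:cond}.
{\em Any currents that satisfy Eqs.~(\ref{eq:conserve}) and
(\ref{eq:exact}) with $\Sigma>0$ occur exactly in a stationary state of
a finite conductor.} By Eq.~(\ref{eq:degenerate}), {\em for $g>0$ any
conserved currents that satisfy Eq.~(\ref{eq:main}) strictly, with
positive radicands, occur once the reservoirs are sufficiently
degenerate.}

Unless all reservoirs are in mutual equilibrium, there are small
conserved currents with $\sum_\alpha Q_\alpha/T_\alpha>0$, and these
have $\Sigma>0$. By concavity, all points with $\Sigma=0$ are then
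limits of attainable points. Notice that the construction establishes
the existence of a stationary state. We make no statement about its
uniqueness or stability. The number of probes and internal channels may
grow without bound as $\Sigma\to0$.

\section{Thermoelectric Effects}

In this section there are two reservoirs with single-channel leads and
$\Delta T=T_L-T_R>0$. For $M$ channels in each lead the allowed
currents are $M$ times larger. The generated power is
$P=(\mu_R-\mu_L)I=-Q_L-Q_R$. Dropping the terms $gI^2$ in
Eq.~(\ref{eq:main}), we have
\begin{equation}
\theta_L+\theta_R\ge T_L+T_R,\qquad
\theta_\alpha\equiv\sqrt{T_\alpha^2+2rQ_\alpha}.
\label{eq:theta}
\end{equation}
For $g>0$ nothing is lost in this step if the chemical potentials are
at our disposal. Indeed, let $Q_L,Q_R$ satisfy Eq.~(\ref{eq:theta})
strictly, with $\theta_L,\theta_R>0$. We choose a small $I\ne0$ and set
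$\mu_R-\mu_L=P/I$. Then Eq.~(\ref{eq:main}) holds strictly, and by
Sec.~\ref{sec:attain} these heat currents are attained.

Consider first pure heat conduction, $P=0$, which covers both zero bias
and zero particle current. Put $Q=Q_R=-Q_L$. The sum
$\theta_L+\theta_R$ is strictly concave in $Q$, and it equals $T_L+T_R$
at $Q=0$ and at $2rQ=T_L^2-T_R^2$. Hence
\begin{equation}
0\le Q\le\frac{\pi^2}{6h}(T_L^2-T_R^2).
\label{eq:heat}
\end{equation}
No amount of relaxation lets a conductor exceed the heat conductance
quantum of Refs.~\cite{KM,RK}.

In our units, the bounds conjectured in Ref.~\cite{BV} for a perfect
wire read
\begin{align}
J_R^2&\le\frac2r\,W_R &&(\mu_L\ge\mu_R),\label{eq:BV1}\\
J_R^2&\le\frac2r\,\frac{T_L-T_R}{T_L+T_R}\,Q &&(\mu_L=\mu_R).
\label{eq:BV2}
\end{align}
The second holds in fact for every conductor.
Equations~(\ref{eq:J}), (\ref{eq:contact}), and (\ref{eq:heat}) give
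$J_R\ge-J_L\ge Q/T_L\ge0$. Equations~(\ref{eq:square}) and
(\ref{eq:heat}) give $T_R+rJ_R\le\theta_R\le T_L$. Thus
$0\le rJ_R\le\Delta T$, and Eq.~(\ref{eq:contact}) yields
\begin{equation}
Q\ge T_RJ_R+\frac r2J_R^2\ge
\Big(\frac{T_R}{\Delta T}+\frac12\Big)rJ_R^2 ,
\end{equation}
which is Eq.~(\ref{eq:BV2}).

To prove Eq.~(\ref{eq:BV1}), we note that all elements of $C$ are
positive, the off-diagonal one being $s(f_g(-\mu/T))$. A perfect wire
with $\mu_L\ge\mu_R$ therefore has $I=N_L-N_R\ge0$ and
$J_R=S_L-S_R\ge0$. If $\mu_R\ge0$, Eq.~(\ref{eq:contact}) gives
$W_R\ge\mu_RI+T_RJ_R+rJ_R^2/2\ge rJ_R^2/2$. If $\mu_R<0$, then
$(\varepsilon-\mu_L)/T_L<(\varepsilon-\mu_R)/T_R$ for all
$\varepsilon>0$, and $d=f_L-f_R$ is itself an admissible beam. A
concave function with $s(0)=0$ is subadditive, so $J_R\le S[d]$.
Moreover, $\mathcal E>0$ and
$\partial\mathcal E/\partial S=S/c(u)\ge rS$ imply
$\mathcal E\ge rS^2/2$. By Eq.~(\ref{eq:minimal}),
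\begin{equation}
W_R=E[d]\ge\frac r2S[d]^2\ge\frac r2J_R^2 .
\end{equation}
This proves Eq.~(\ref{eq:BV1}). For the perfect wire, both bounds
extend by continuity to $T_R=0$ and to bosons with $\mu=0$. The first
bound cannot be extended to all conductors. For $\mu_L=\mu_R>0$, a wire
that transmits only below the chemical potential has $W_R<0$.

Let us finally consider a heat engine, $P>0$. We have
$2rP=T_L^2+T_R^2-\theta_L^2-\theta_R^2$, while Eq.~(\ref{eq:theta})
gives $\theta_L^2+\theta_R^2\ge(T_L+T_R)^2/2$. Therefore
\begin{equation}
P\le P_0=\frac{\pi^2}{12h}(T_L-T_R)^2 .
\label{eq:power}
\end{equation}
To find the efficiency $\eta=P/(-Q_L)$, write $\theta_L=T_L-z$.
Positive power requires $\theta_L<T_L+T_R$, so
$\theta_R\ge T_R+z>0$ and $rP\le z(\Delta T-z)$. It follows that
\begin{equation}
z\ge z_-=\frac{\Delta T}{2}(1-w),\qquad w=\sqrt{1-P/P_0}.
\end{equation}
The heat drawn from the hot reservoir, $-Q_L=z(2T_L-z)/(2r)$, increases
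with $z$ for $z\le T_L$. Evaluating it at $z_-$, we obtain
\begin{equation}
\eta\le\frac{2\eta_C\,(1+w)}{4-\eta_C\,(1-w)},\qquad
\eta_C=1-\frac{T_R}{T_L}.
\label{eq:eta}
\end{equation}
Conversely, fix $0<P<P_0$ and take $z$ slightly above $z_-$. Define
$Q_L$ as above and $Q_R=-P-Q_L$. Then $rP<z(\Delta T-z)$, which means
$\theta_R>T_R+z$, and Eq.~(\ref{eq:theta}) holds strictly. Hence {\em
for every $g>0$, Eqs.~(\ref{eq:power}) and (\ref{eq:eta}) are the least
upper bounds over all conductors and chemical potentials.} For $g=0$
they remain valid, but we do not claim that they can be approached. At
$P=P_0$ the efficiency bound is $2\eta_C/(4-\eta_C)$, a value also met
in Brownian engines~\cite{SS}.

The rings of Sec.~\ref{sec:attain} break time-reversal symmetry, but
Whitney's limit can be exceeded without doing so. For $\ell=1$ each
ring is an ordinary perfect wire, and the whole scattering matrix can
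be taken symmetric. By Eq.~(\ref{eq:degenerate}), in the degenerate
limit followed by $I\to0$ the sufficient condition $\Sigma_1>0$ becomes
$Q_L/\theta_L+Q_R/\theta_R>0$. This describes an engine of the
Curzon-Ahlborn type~\cite{CA}. Take $\theta_L=T_L-\Delta T/4$. The
condition then holds for $\theta_R$ above a threshold
$T_R+\Delta T/4+O(\Delta T^2/T_L)$, at which
\begin{equation}
P=-Q_L\Big(1-\frac{\theta_R}{\theta_L}\Big)
=\frac{\pi^2}{24h}\Delta T^2\,[1+O(\Delta T/T_L)].
\end{equation}
Since $1/24>0.0321$, relaxation in four probes already beats the
elastic limit for electrons at small $\Delta T$ and zero magnetic
field. Thus the elastic bounds of Ref.~\cite{Whitney} do not extend to
general conductors with relaxation and the same leads.

In units of $\Delta T^2/h$, the elastic maxima are $0.317$ for
electrons~\cite{Whitney} and $0.480$ for bosons~\cite{KHD}, whereas
$P_0$ is $0.822$. The dependence of the maximum power on $g$ found in
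Ref.~\cite{KHD} is therefore a property of elastic conductors. In
Eq.~(\ref{eq:main}) the statistics enters only through the Joule heat
$ghI^2/2M$ of each contact, which can be made negligible by working at
high voltage and low current. The optimal power and efficiency, like
the heat conductance quantum, are then the same for all $g>0$.

\end{document}
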